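\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}

\numberwithin{equation}{section}

\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{lem}[thm]{Lemma}
 \newtheorem{prop}[thm]{Proposition}
 \newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
 \newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Donaldson divisors without Zariski decomposition]
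{Donaldson divisors without Zariski decomposition on the moduli spaces of sheaves on a surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the birational geometry of moduli spaces of sheaves on a surface
cannot in general be completed by wall crossing.
Beyond a contractible smooth curve of genus at least two, there is an open cone of
big and movable Donaldson divisors which have no Zariski decomposition
on any birational model.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a moduli space of Gieseker semi-stable sheaves on a smooth complex
projective surface $X$.
Bayer and Macr\`i \cite{BM1} attached a nef class to each moduli space of
Bridgeland semi-stable objects.
The guiding expectation of the subject is that these classes describe
the minimal model program for $M$:
the minimal model of a movable divisor should be obtained by changing the stability condition.
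This is known for K3 surfaces \cite{BM2}, abelian surfaces \cite{Y2}
and $\PP^2$ \cite{ABCH}, \cite{LZ}.

The most classical divisors on $M$ are the Donaldson divisors $\lambda(D)$,
where $D$ is a divisor on $X$.
If $D$ is ample, then $\lambda(D)$ corresponds to $\mu$-stability with respect to $D$
and to the Uhlenbeck compactification.
Toda \cite{To} extended the stability conditions of Arcara and Bertram \cite{AB}
to classes which are negative on a $(-1)$-curve $C$.
Yoshioka \cite{Y1} followed the moduli spaces across the wall $(D,C)=0$,
and recovered in this way the flips of moduli of perverse coherent sheaves in \cite{NY}.
Stability conditions near other negative curves were studied by
Tramel and Xia \cite{TX} and by Vilches \cite{Vi1}.
It is then natural to ask which moduli spaces lie on the side $(D,C)<0$
for an arbitrary negative curve $C$,
possibly for a notion of stability wider than that of Bridgeland.

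In this article, we prove that in general no variety can play this role.
Let $C$ be a smooth curve of genus $g \geq 2$ with $(C^2)<0$, and let
$D=A+eC$ be a $\QQ$-divisor with $A$ ample and $(D,C)<0$.
Such classes form an open cone in $\NS(X)_{\QQ}$.
We take any polarization, any determinant, any rank $r \geq 2$ and a large second Chern class.
Then {\it $\lambda(D)$ is big and movable, and its section ring is not finitely generated.
If $C$ can be contracted to a point of a projective surface, then $\lambda(D)$
has no Zariski decomposition on any birational model of $M$} (Theorem \ref{thm:main}).
The last statement means that no nef class on a projective variety birational to $M$
has the same sections as $\lambda(D)$.
It therefore excludes Bridgeland moduli spaces, their components and normalizations,
and every other projective construction at once.
The hypotheses hold on a suitable blow-up of every surface.
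They also hold in cases where $X$ is a Mori dream surface,
and in cases where $M$ is smooth (subsection \ref{subsect:examples}).

Bridgeland wall crossings which behave differently from steps of a minimal model program
were found by Rezaee \cite{Re} on $\PP^3$ and by Vilches \cite{Vi2} on surfaces.
Those examples concern particular walls, whereas our obstruction lies in $M$ itself.
The first big divisor without a birational Zariski decomposition is due to
Nakayama \cite[Ch. IV]{Na}.
Like the earlier example of Cutkosky \cite{Cu} with irrational coefficients,
it lives on a projective bundle over an abelian surface.
We use the same test as Nakayama: an asymptotic order of vanishing
fails to be piecewise linear (see also \cite{ELMNP}).
Here the failure comes from the variation of the Narasimhan--Seshadri connections \cite{NS} on $C$.
For a single bundle on $C$, the mechanism is that of
Mumford's example \cite[Ch. I, \S 10]{Ha}.
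We do not treat curves of genus $0$ or $1$, or reducible curves,
and we make no claim about the divisors which do have minimal models.

The article is arranged as follows.
In section \ref{sect:back}, we fix the notation and recall
the facts on moduli spaces and theta functions that we need.
In section \ref{sect:boundary}, we compute the normal bundle of the locus of sheaves
with a singular point, and we define a one-parameter family of valuations $v_w$
centered where this point lies on $C$.
In section \ref{sect:estimates}, we bound the asymptotic order of $\lambda(D)$
along $v_w$ from both sides.
The two bounds are tangent at $w=-(K_X,C)/(C^2)$.
From this we deduce the main theorem in section \ref{sect:main}.
The Appendix contains two lemmas on projectively flat bundles.

\section{Background materials}\label{sect:back}

\subsection{Basic notations}\label{subsect:notation}

We work over $\mathbb{C}$.
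We fix an ample divisor $H$ and a line bundle $\Lambda$ on $X$, and an integer $r \geq 2$.
$M(c)$ denotes the moduli space of Gieseker $H$-semi-stable sheaves $E$ of rank $r$
with $\det E \cong \Lambda$ and $c_2(E)=c$.
The subscript $0$ denotes the trace free part, and $\ad F:=\mathcal{E}nd(F)_0$
for a vector bundle $F$.
$\PP(F)$ is the bundle of one-dimensional quotients.
For a smooth curve $B \subset X$, $N_B$ denotes the moduli space of semi-stable
bundles on $B$ of rank $r$ and determinant $\Lambda_{|B}$.

We fix a smooth curve $C \subset X$ of genus $g \geq 2$ with $n:=-(C^2)>0$, and set
\begin{equation}
w_0:=\frac{(K_X,C)}{n}=1+\frac{2g-2}{n}>1.
\end{equation}
We also fix smooth ample curves $B_1,\dots,B_s$ of genus at least $2$ which span $\NS(X)_{\RR}$.
Let $\cK \subset \NS(X)_{\RR}$ be the cone generated by them.
Any given compact subset of the ample cone lies in the interior of $\cK$
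for a suitable choice of these curves.

\begin{defn}
$\cD$ is the set of $\QQ$-divisors $D=A+eC$ such that
the class of $A$ is in the interior of $\cK$, $e \in \QQ$ and $(D,C)<0$.
\end{defn}

The numerical classes of $\cD$ form a non-empty open convex cone in $\NS(X)_{\QQ}$.
For $D \in \cD$, we have $e>0$, and the Zariski decomposition of $D$ is
\begin{equation}\label{eq:ZD}
D=P+\epsilon(D) C,\qquad P:=A+\frac{(A,C)}{n}C,\qquad \epsilon(D):=-\frac{(D,C)}{n}>0.
\end{equation}
By Nakai's criterion, $P-\delta C$ is ample for $0<\delta<(A,C)/n$.

\begin{defn}
$C$ is {\it contractible} if it is the exceptional locus of a birational morphism
$\pi:X \to Y$ onto a normal projective surface.
\end{defn}

In this case, $P_1$ denotes the pull-back of an ample divisor on $Y$.
Since $P_1-\delta C$ is ample for small $\delta>0$,
we can enlarge $\cK$ so that $P_1+C \in \cD$. We always do so.

\subsection{Moduli spaces with large second Chern class}

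We use the following result of Gieseker and Li and of O'Grady.

\begin{thm}[{\cite{GL}, \cite{OG}; see also \cite[sect. 4.5, Ch. 9]{HL}}]\label{thm:large}
Let $L$ be a line bundle on $X$.
For $c \gg 0$, $M(c)$ is an irreducible normal projective variety of dimension
$2rc-(r-1)(\Lambda^2)-(r^2-1)\chi(\cO_X)$, and its general member is locally free.
The $\mu$-stable sheaves $E$ with $\Ext^2(E,E \otimes L)_0=0$ form an open subset
whose complement has codimension at least $2$.
\end{thm}

\begin{defn}
\begin{enumerate}
\item[(1)]
$U(c) \subset M(c)$ is the smooth open subset of $\mu$-stable sheaves $E$
with $\Ext^2(E,E)_0=0$.
\item[(2)]
$V(c) \subset U(c)$ is the open subset of sheaves $E$ such that,
for each $B \in \{C,B_1,\dots,B_s\}$,
$\Ext^2(E,E(-B))_0=0$ and $E_{|B}$ is a semi-stable vector bundle.
\end{enumerate}
\end{defn}

From now on, $c$ is so large that Theorem \ref{thm:large} applies to $M(c)$ and $M(c-1)$
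with $L=\cO_X$, $\cO_X(-C)$ and $\cO_X(-B_i)$.

\begin{lem}\label{lem:V}
The following hold for $V(c)$, and likewise for $V(c-1)$.
\begin{enumerate}
\item[(1)]
$M(c) \setminus V(c)$ has codimension at least $2$, and the restriction map
$\res_C:V(c) \to N_C$ is dominant.
\item[(2)]
Every member of $V(c)$ is $\mu$-semi-stable, and a general member is $\mu$-stable,
with respect to all non-zero classes in $\cK+\RR_{\geq 0}C$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $B \in \{C,B_1,\dots,B_s\}$.
Where $\Ext^2(E,E(-B))_0=0$, the map
$\Ext^1(E,E)_0 \to \Ext^1_B(E_{|B},E_{|B})_0$ is surjective.
Hence restriction is there a smooth morphism to the smooth irreducible stack of
coherent sheaves on $B$ of rank $r$ and determinant $\Lambda_{|B}$.
In this stack, the sheaves with torsion have codimension $r$.
The unstable bundles have codimension at least $g(B) \geq 2$, and the stable bundles are dense.
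This proves (1), and shows that a general member of $V(c)$ is stable on every $B$.
If $E' \subset E$ is saturated, then $E'_{|B} \to E_{|B}$ is injective.
Comparing the slopes on each $B$, we get (2).
\end{proof}

\subsection{Donaldson divisors and theta functions}

Let $\cE$ be a twisted universal sheaf on $U(c) \times X$.
The class $\Delta(\cE):=c_2(\cE)-\frac{r-1}{2r}c_1(\cE)^2$ is well-defined
in the rational Chow group.
The {\it Donaldson divisor} of a $\QQ$-divisor $D$ on $X$ is
\begin{equation}
\lambda(D):=\mathrm{pr}_{U(c)*}(\Delta(\cE) \cdot D) \in \Pic(U(c))_{\QQ}.
\end{equation}
By Theorem \ref{thm:large}, it is the same thing as a Weil $\QQ$-divisor class on $M(c)$.
Its {\it section ring} is $\bigoplus_k H^0(U(c),k\lambda(D))$.
Here and below, $k$ runs over the multiples of a sufficiently divisible integer.
None of our statements depends on this integer.

Let $B \subset X$ be a smooth curve, and $G$ a vector bundle of rank $\rho$ on $B$
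with $\chi(E \otimes G)=0$ for $E \in U(c)$.
By the Grothendieck--Riemann--Roch theorem,
the line bundle $\det \mathbf{R}\mathrm{pr}_{U(c)*}(\cE \otimes G)^{-1}$ has class $\rho\lambda(B)$.
It has a canonical section $\theta_G$, the {\it theta function},
which vanishes exactly at the sheaves $E$ with $H^*(E \otimes G) \ne 0$.

By a theorem of Faltings \cite{Fa}, if $E_{|B}$ is semi-stable,
then $\theta_G(E) \ne 0$ for some $G$.
On $N_B$, the theta functions of a fixed rank are sections of one ample line bundle \cite{DN}.
Hence finitely many $\theta_G$ of the same rank define a finite morphism
from $N_B$ to a projective space.

\begin{lem}\label{lem:big}
For $D \in \cD$, $\lambda(D)$ is big, and its stable base locus is disjoint from $V(c)$.
\end{lem}

\begin{proof}
Write $D=A+eC$ and let $E \in V(c)$.
Then $E_{|C}$ is semi-stable.
By Lemma \ref{lem:V} (2) and the Mehta--Ramanathan theorem \cite[sect. 7.2]{HL},
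so is $E_{|B}$ for a general $B \in |mA|$ with $m$ large and divisible.
A product of theta functions on $B$ and $C$ is then a section of some $k\lambda(D)$
which does not vanish at $E$.

If $E$ is general, we can also arrange that $E_{|B}$ is stable and $H^1(\ad E(-B))=0$.
Then the restriction map to $N_B$ is an immersion at $E$.
Hence $\lambda(A)$ is big. Since $\lambda(C)$ is effective, $\lambda(D)$ is big.
\end{proof}

\subsection{Zariski decompositions}

\begin{defn}\label{defn:ZD}
Let $L$ be a big Weil $\QQ$-divisor on a normal projective variety $M$.
$L$ {\it has a birational Zariski decomposition}
if there are a smooth projective variety $\widetilde{M}$ birational to $M$ and
a nef $\RR$-divisor $\widetilde{P}$ on $\widetilde{M}$ such that
$$
H^0(\widetilde{M},\lfloor k\widetilde{P} \rfloor)=H^0(M,kL)
$$
as subspaces of the function field, for all sufficiently divisible $k$.
\end{defn}

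This property depends only on the $\QQ$-linear equivalence class of $L$.
It holds if the section ring of $L$ is finitely generated.
For a $\QQ$-Cartier divisor, it also holds if $L$ has a minimal model,
or if the pull-back of $L$ to some resolution has a nef positive part in the sense of \cite{Na}.

\section{Sheaves with a singular point on the curve}\label{sect:boundary}

\subsection{The normal bundle of the boundary}

Let $S$ be the space of triples $(F,x,Q)$, where $F \in V(c-1)$,
$x \in X$ is a point at which $F$ is locally free,
and $Q$ is a one-dimensional quotient of the fiber $F(x)$.
We set $K:=\ker(F(x) \to Q)$.
$S$ is a smooth irreducible variety. We have morphisms
$$
p:S \to X,\quad (F,x,Q) \mapsto x,\qquad
j:S \to U(c),\quad (F,x,Q) \mapsto E:=\ker(F \to Q).
$$
Indeed $E$ is $\mu$-stable, and
$\Hom(E,E(K_X))_0 \subset \Hom(F,F(K_X))_0=0$.
The spaces $\Hom(K,Q)$ form a vector bundle $T$ of rank $r-1$ on $S$,
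which is the relative tangent bundle over $V(c-1) \times X$.

\begin{lem}\label{lem:normal}
\begin{enumerate}
\item[(1)]
$j$ is an immersion with conormal bundle $T \otimes p^*\cO_X(K_X)$.
If $F$ is locally free, then the image of $j$ near $E$ is the locus of
sheaves which are not locally free.
\item[(2)]
$j^*\lambda(D)$ is the sum of $p^*D$ and the pull-back of
the Donaldson divisor $\lambda(D)$ of $V(c-1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Near $x$, we have $E \cong \mathfrak{m}_x \oplus \cO_X^{\oplus (r-1)}$.
Hence on an analytic neighborhood of $(E,x)$ in $U(c) \times X$,
$\cE$ is the cokernel of a map $\cO \to \cO^{\oplus (r+1)}$.
Let $z_1,z_2$ be coordinates at $x$.
By the implicit function theorem and row operations,
we can write this map as the column
\begin{equation}\label{eq:column}
{}^t(z_1-\zeta_1,\;z_2-\zeta_2,\;s_1,\dots,s_{r-1}),
\end{equation}
where $\zeta_i$ and $s_i$ are functions on $U(c)$.

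Let $S'$ be the analytic subspace $s_1=\dots=s_{r-1}=0$.
Over $S'$, the cokernel is $I \oplus \cO^{\oplus (r-1)}$,
where $I$ is the ideal of the graph of $\zeta$.
Replacing $I$ by $\cO$, we obtain a flat family of triples $(F,x,Q)$.
This gives a local inverse to $j:S \to S'$.
Thus $S'$ is smooth. Its codimension is $2r-(r+1)=r-1$.
So $j$ is an immersion and $ds_1,\dots,ds_{r-1}$ are independent.
Since the cokernel of \eqref{eq:column} is locally free outside $S'$,
the claim on the image follows.

The zero scheme of \eqref{eq:column} is the image of $(j,p):S \to U(c) \times X$.
The differential of \eqref{eq:column} identifies its normal bundle with
the restriction of $\cE \otimes \mathcal{E}xt^1(\cE,\cO)$.
We have
$$
\mathcal{E}xt^1(E,\cO_X)_x=\mathcal{E}xt^2(Q,\cO_X)=Q^{\vee} \otimes \cO_X(-K_X)(x).
$$
The fiber $E(x)$ surjects onto $K$, and by \eqref{eq:column} the tangent space of $X$
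maps isomorphically onto the kernel of the induced surjection.
Hence the normal bundle of $j$ is $\Hom(Q,K) \otimes p^*\cO_X(-K_X)$.

(2) On $S \times X$, the class $\Delta$ of the family $E$ is the sum of
the class $\Delta$ of the family $F$ and the class of the graph of $p$.
\end{proof}

We set $W:=p^{-1}(C) \subset S$.
Since the members of $V(c-1)$ are locally free along $C$,
$W \to V(c-1)$ is smooth and projective with fibers
$$
W_F:=\PP(F_{|C}).
$$
If $F$ is locally free, then the fiber of $S$ over $F$ is $S_F:=\PP(F)$.
We regard $W_F \subset S_F$ as subvarieties of $U(c)$ in this case.

\begin{lem}\label{lem:theta}
Let $F \in V(c-1)$ be locally free, and let $G$ be a vector bundle of rank $\rho$
on a smooth curve $B$ with $H^*(F \otimes G)=0$.
Then the divisor of $\theta_G$ on $S_F$ is $\rho\, p^*B$.
\end{lem}

\begin{proof}
If $x \notin B$, then $E_{|B}=F_{|B}$.
So the divisor is a multiple of $p^*B$.
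The multiple is determined by Lemma \ref{lem:normal} (2).
\end{proof}

\subsection{A family of valuations}

At a point of $W$, we take holomorphic coordinates $(s_1,\dots,s_{r-1},t,y)$ on $U(c)$
such that the corresponding branch of $S$ is $\{s=0\}$ and that of $W$ is $\{s=t=0\}$.
A non-zero section $f$ of a line bundle $L$ on $U(c)$ has a local expansion
$$
f=\sum_{a,b \geq 0} t^a f_{a,b}(s,y),
$$
where $f_{a,b}$ is homogeneous of degree $b$ in $s$.

\begin{defn}
For a real number $w>1$, we set
$$
v_w(f):=\min\{a+wb \mid f_{a,b} \ne 0\}.
$$
If $w$ is irrational, then the minimum is attained at a unique pair $(a,b)$.
We call it the {\it leading exponent} of $f$.
\end{defn}

We give $t$ the weight $1$ and the $s_i$ the weight $w$.
A change of coordinates of the above kind acts linearly on $t$ and on $s$,
up to terms of higher weight.
Since $W$ is connected, $v_w(f)$ depends neither on the coordinates nor on the point.
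For the same reason, the leading terms $t^af_{a,b}$ patch together.
By Lemma \ref{lem:normal} (1), they give a non-zero element of
\begin{equation}\label{eq:leading}
H^0\bigl(W,\; j^*L \otimes \Sym^b T \otimes p^*\cO_C(bK_X-aC)\bigr).
\end{equation}
Clearly $v_w$ defines a valuation of the function field of $M(c)$.
A subset of $\mathbb{Z}_{\geq 0}^2$ has only finitely many minimal elements.
Hence $v_w(f)$ is a continuous piecewise linear function of $w$ with finitely many pieces.

\begin{defn}
For $D \in \cD$, we set
$$
\sigma_w(D):=\inf\left\{ \left. \frac{v_w(f)}{k} \;\right|\;
k>0,\; 0 \ne f \in H^0(U(c),k\lambda(D)) \right\}.
$$
\end{defn}

By taking products of sections, we see that $\sigma_w$ is homogeneous and subadditive in $D$.

\begin{lem}\label{lem:PL}
If $\lambda(D)$ has a birational Zariski decomposition, then $\sigma_w(D)$ is
a piecewise linear function of $w$ with finitely many pieces.
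\end{lem}

\begin{proof}
Let $L$ represent $\lambda(D)$, and take $\widetilde{M}$ and $\widetilde{P}$
as in Definition \ref{defn:ZD}.
For an $\RR$-divisor on $U(c)$ or on $\widetilde{M}$,
we define $v_w$ by using local equations at the center of $v_w$.
For $0 \ne h \in H^0(M(c),kL)$, we have
$$
v_w(\operatorname{div} h+kL)
=k\,v_w(L)-k\,v_w(\widetilde{P})+v_w(\operatorname{div} h+k\widetilde{P}).
$$
The last term is non-negative.
Since $\widetilde{P}$ is nef and big, there is an effective divisor $Z$ such that
$\widetilde{P}-\tau Z$ is ample for all small $\tau>0$.
Hence there are ample $\QQ$-divisors $A' \leq \widetilde{P}$
for which $v_w(\widetilde{P}-A')$ is arbitrarily small.
Taking for $h$ a section of $kA'$ which does not vanish at the center, we obtain
$$
\sigma_w(D)=v_w(L)-v_w(\widetilde{P}).
$$
Now $\widetilde{P}$ is a real linear combination of very ample divisors $A''$.
For each of them, $v_w(A'')=-\min_i v_w(h_i)$,
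where the $h_i$ form a basis of $H^0(\widetilde{M},A'')$.
This function is piecewise linear with finitely many pieces, and so is $v_w(L)$.
\end{proof}

\section{Asymptotic orders of vanishing}\label{sect:estimates}

For a vector bundle $F$ of rank $r$ and $b \geq 0$,
let $V_b(F)$ be the direct image from $\PP(F)$ of the $b$-th symmetric power
of the relative tangent bundle.
By the Borel--Weil theorem, it is associated to the irreducible representation
of $\mathrm{PGL}_r$ whose highest weight is $b$ times the highest root.
In particular $V_1(F)=\ad F$.

We say that a stable bundle $F$ on $C$ is {\it generic}
if $V_b(F)$ is stable for all $b \geq 1$.
By Lemma \ref{lem:V} (1) and Lemma \ref{lem:generic},
$F_{|C}$ is generic for a very general $F \in V(c-1)$.

\subsection{A lower bound}

We fix $D \in \cD$ and write $\epsilon=\epsilon(D)$.
We say that a triple $(k,a,b)$ {\it occurs} if $(a,b)$ is the leading exponent
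of a non-zero section of $k\lambda(D)$ for some irrational $w>1$.

\begin{prop}\label{prop:lower}
\begin{enumerate}
\item[(1)]
If $(k,a,b)$ occurs, then $a+w_0b \geq k\epsilon$. The inequality is strict if $b>0$.
\item[(2)]
For each $\eta>0$, there is $\delta>0$ such that
$a+(w_0-\delta)b \geq k\epsilon$ whenever $(k,a,b)$ occurs and $b \geq \eta k$.
\end{enumerate}
\end{prop}

\begin{proof}
For each triple which occurs, we choose a non-zero element of \eqref{eq:leading}
with $L=k\lambda(D)$.
There are only countably many triples.
So we can take $F \in V(c-1)$ such that $F_{|C}$ is generic and
none of the chosen sections vanishes identically on $W_F$.

Let $\Gamma \subset M(c-1)$ be a general complete intersection curve of large degree through $F$.
By Lemma \ref{lem:V} (1), $\Gamma$ is a smooth projective curve contained in $V(c-1)$,
and $\res_C$ is not constant on $\Gamma$.
Since the Brauer group of $\Gamma$ is trivial, there is a universal sheaf over $\Gamma$.
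Let $\cF$ be its restriction to $C \times \Gamma$.

We restrict the chosen sections to $\PP(\cF) \subset W$ and use Lemma \ref{lem:normal} (2).
For each triple which occurs, we get
\begin{equation}\label{eq:nonzero}
H^0(C \times \Gamma,\;V_b(\cF) \otimes (L_1 \boxtimes L_2)) \ne 0
\end{equation}
for line bundles $L_1$ on $C$ and $L_2$ on $\Gamma$ with
\begin{equation}
\begin{split}
\deg L_1=&\;(kD+bK_X-aC,C)=n(a+w_0b-k\epsilon),\\
\deg L_2=&\;k\,(\lambda(D),\Gamma).
\end{split}
\end{equation}

In particular $H^0(C,V_b(F_{|C}) \otimes L_1) \ne 0$.
For $b=0$, this gives $\deg L_1 \geq 0$.
For $b>0$, $V_b(F_{|C})$ is stable of degree $0$ and of rank greater than $1$.
Hence $\deg L_1>0$, which proves (1).

If $b \geq \eta k$, then $\deg L_2 \leq Nb$ with $N:=|(\lambda(D),\Gamma)|/\eta$.
By \eqref{eq:nonzero} and Lemma \ref{lem:family},
$\deg L_1 \geq n\delta b$ for some $\delta>0$ which depends only on $\cF$ and $N$.
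This proves (2).
\end{proof}

\begin{cor}\label{cor:lower}
For each $\eta>0$, we have
$$
\sigma_w(D) \geq \epsilon-\eta(w_0-w)
$$
for all irrational $w<w_0$ which are sufficiently close to $w_0$.
\end{cor}

\begin{proof}
Take $\delta$ as in Proposition \ref{prop:lower} (2), and assume that $w>w_0-\delta$.
Let $(k,a,b)$ occur.
If $b \geq \eta k$, then $a+wb \geq k\epsilon$.
Otherwise, Proposition \ref{prop:lower} (1) gives
$a+wb \geq k\epsilon-(w_0-w)b \geq k\epsilon-k\eta(w_0-w)$.
\end{proof}

\subsection{An upper bound}

In this subsection, we fix a very general $F \in V(c-1)$.
Thus $F$ is locally free, $F_{|C}$ is generic,
and $F$ is $\mu$-stable with respect to all non-zero classes in $\cK+\RR_{\geq 0}C$.

By Lemma \ref{lem:theta}, there is a theta function on $C$ with
\begin{equation}\label{eq:thetaC}
0 \ne \theta_C \in H^0(U(c),\rho_C\lambda(C)),\qquad v_w(\theta_C) \leq \rho_C
\quad \text{for all $w>1$}.
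\end{equation}

\begin{lem}\label{lem:upper}
$\sigma_w(D) \leq \epsilon(D)$ for all $D \in \cD$ and $w>1$.
\end{lem}

\begin{proof}
For a small rational number $\delta>0$, we write $D=(P-\delta C)+(\epsilon(D)+\delta)C$.
The divisor $P-\delta C$ is ample and belongs to $\cK+\RR_{\geq 0}C$.
Hence $F$ is semi-stable on a general curve $B$ in a large multiple of $P-\delta C$.
By Lemma \ref{lem:theta}, some theta function on $B$ has $v_w=0$.
Combining it with \eqref{eq:thetaC}, we get $\sigma_w(D) \leq \epsilon(D)+\delta$.
\end{proof}

For the rest of this subsection, we assume that $C$ is contractible.
Our aim is to show that the inequality of Lemma \ref{lem:upper} is strict for $w<w_0$.
For this purpose, we contract $W_F$ by theta functions on curves in $|mP_1|$.

We take $m \gg 0$. A general $B \in |mP_1|$ is smooth and disjoint from $C$.
A vector bundle which is $\mu$-stable with respect to a nef and big divisor $P_1$
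is stable on every smooth curve in $|mP_1|$ for $m \gg 0$ \cite[Thm. 5.2]{La}.
Hence $F_{|B}$ is stable, and the restriction map $\res_B$ to $N_B$
is defined near $W_F$.

\begin{lem}\label{lem:fiber}
In a neighborhood of $W_F$, the fiber $\res_B^{-1}(F_{|B})$ coincides with $S_F$.
\end{lem}

\begin{proof}
Near $W_F$, the fiber contains $S_F$, which is smooth of dimension $r+1$.
Let $E=\ker(F \to Q)$ be a point of $W_F$ lying over $x \in C$.
The kernel of the differential of $\res_B$ at $E$ is the image of $\Ext^1(E,E(-B))_0$.
By Serre duality, it is therefore enough to prove
\begin{equation}\label{eq:ext}
\dim \Ext^1(E,E(K_X+B))_0 \leq r+1.
\end{equation}
The sheaf $\mathcal{E}xt^1(E,E) \cong E(x)$ has length $r+1$.
By the local-to-global spectral sequence, \eqref{eq:ext} follows from
$H^1(\mathcal{E}nd(E)_0(K_X+B))=0$.
We have an exact sequence
$$
0 \to \mathcal{E}nd(E)_0 \to \ad F \to \Hom(K,Q) \to 0.
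$$
So it suffices to show that $\ad F(K_X+B)$ has no $H^1$ and is globally generated at $x$.

For $i \geq 0$, the space $H^1(C,\ad F(K_X-iC)_{|C})$ is dual to
$H^0(C,\ad F((i+1)C)_{|C})$, which vanishes since $\ad F_{|C}$ is stable of degree $0$.
By the theorem on formal functions, $R^1\pi_*(\ad F(K_X-iC))=0$ for $i=0,1$.
The Leray spectral sequence and Serre vanishing on $Y$ then give
$$
H^1(X,\ad F(K_X+B-iC))=0 \qquad (i=0,1).
$$
In particular, all sections of $\ad F(K_X+B)_{|C} \cong \ad F(K_X)_{|C}$ lift to $X$.
Finally, $H^1(C,\ad F(K_X)_{|C}(-x))$ is dual to $H^0(C,\ad F(C)_{|C}(x))$.
This vanishes because $\deg \cO_C(C)(x)=1-n \leq 0$ and
$\ad F_{|C}$ is stable of rank greater than $1$.
Hence $\ad F(K_X+B)$ is globally generated at $x$.
\end{proof}

\begin{lem}\label{lem:contraction}
There are an integer $k_1>0$ and a rational map $\varphi$ from $U(c)$ to a projective space,
given by sections of $k_1\lambda(P_1)$ without common zeros on $W_F$,
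such that $W_F$ is a connected component of a fiber of $\varphi$.
\end{lem}

\begin{proof}
We take three general curves $B,B',B'' \in |mP_1|$. They have no common point.
On each of them, we take finitely many theta functions which define a finite morphism
on the moduli space of semi-stable bundles.
Replacing the bundles $G$ by direct sums of copies,
we may assume that all these are sections of one line bundle of class $k_1\lambda(P_1)$.
Let $\varphi$ be the map which they define.

By Lemma \ref{lem:theta}, $\varphi$ is defined along $S_F$, and
$\varphi_{|S_F}=\psi \circ p$, where $\psi$ is given by a base point free
linear system in a multiple of $P_1$.
The only curve contracted by $\psi$ is $C$.
So $W_F$ is a connected component of a fiber of $\varphi_{|S_F}$.

On the other hand, the ratios of the theta functions on $B$ define
the composite of $\res_B$ with a finite morphism.
Hence near $W_F$, the fiber of $\varphi$ is contained in $\res_B^{-1}(F_{|B})$.
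By Lemma \ref{lem:fiber}, it is contained in $S_F$ there.
\end{proof}

\begin{prop}\label{prop:upper}
Assume that $C$ is contractible. Then $\sigma_w(D)<\epsilon(D)$
for all $D \in \cD$ and $1<w<w_0$.
\end{prop}

\begin{proof}
For a small rational number $\tau>0$, we have $D=\tau(P_1+C)+D'$ with $D' \in \cD$.
Since $\sigma_w$ is subadditive and $\epsilon$ is linear,
Lemma \ref{lem:upper} reduces the claim to
\begin{equation}\label{eq:goal}
\sigma_w(P_1+C)<1.
\end{equation}

We take a Zariski open neighborhood $\Omega \subset U(c)$ of $W_F$ on which
$\varphi$ has no base points and the sheaves which are not locally free
form a smooth closed subvariety (Lemma \ref{lem:normal}).
By resolution of singularities, there is a birational morphism $\widehat{M} \to M(c)$
from a smooth projective variety such that $\varphi$ is a morphism on $\widehat{M}$,
and such that over $\Omega$ it is the blow-up of this subvariety.
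Let $\widehat{S}$ be the closure of the exceptional divisor of the blow-up,
and let $\widehat{W}_F \subset \widehat{S}$ be the inverse image of $W_F$.
(For $r=2$, the center is a divisor and the blow-up is an isomorphism.)
Let $\widehat{\varphi}:\widehat{M} \to N$ be the Stein factorization of $\varphi$,
and $\mathcal{A}$ the ample line bundle on $N$ induced by $\cO(1)$.
By Lemma \ref{lem:contraction}, $\widehat{W}_F$ is set-theoretically a fiber of $\widehat{\varphi}$.

We choose positive integers $b$ and $q$, with $q$ sufficiently divisible, such that
$$
wb<q<w_0b.
$$
Let $\mathcal{G}$ be a line bundle on $\widehat{M}$ which is equal to
$q\lambda(C)-b\widehat{S}$ over $U(c)$.
By Lemma \ref{lem:normal}, $\widehat{W}_F$ is the flag bundle $\mathbb{F}(F_{|C})$
of subsection \ref{subsect:flat}, and numerically
$$
\mathcal{G}_{|\widehat{W}_F} \equiv \cO_{\mathbb{F}}(b) \otimes \cO_C(bK_X+qC).
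$$
The line bundle $\cO_{\mathbb{F}}(1)$ is nef and relatively ample over $C$
(subsection \ref{subsect:flat}), and $(bK_X+qC,C)=n(w_0b-q)>0$.
Hence $\mathcal{G}$ is ample on $\widehat{W}_F$.
It is therefore $\widehat{\varphi}$-ample over a neighborhood of
the point $\widehat{\varphi}(\widehat{W}_F)$.

Thus for some $l>0$ and all $i \gg 0$,
the line bundle $\mathcal{G}^{\otimes l} \otimes \widehat{\varphi}^*\mathcal{A}^{\otimes i}$
has a global section which is not identically zero on $\widehat{W}_F$.
Over $U(c)$, $\widehat{\varphi}^*\mathcal{A}$ is $k_1\lambda(P_1)$ minus an effective divisor
lying outside $\Omega$.
Setting $k:=ik_1$, we obtain a section
$$
f \in H^0(U(c),\,k\lambda(P_1)+lq\lambda(C))
$$
which vanishes to order $lb$ along $S$, and whose term of order $lb$
is not identically zero on $W$.
Hence $v_w(f) \leq wlb$.

We may assume that $k>lq$. By \eqref{eq:thetaC},
$f^{\rho_C}\theta_C^{k-lq}$ is a section of $k\rho_C\lambda(P_1+C)$, and
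$$
\sigma_w(P_1+C) \leq \frac{wlb+k-lq}{k}=1-\frac{l(q-wb)}{k}<1.
$$
This proves \eqref{eq:goal}.
\end{proof}

\section{Donaldson divisors beyond the nef cone}\label{sect:main}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $X$ be a smooth complex projective surface, and $C \subset X$ a smooth curve
of genus at least $2$ with $(C^2)<0$.
Fix $H$, $\Lambda$, $r \geq 2$ and the open cone $\cD$ as in subsection \ref{subsect:notation}.
Then there is an integer $c_0$ such that the following hold on $M(c)$,
for all $c \geq c_0$ and all $D \in \cD$.
\begin{enumerate}
\item[(1)]
$\lambda(D)$ is big and movable.
\item[(2)]
The section ring of $\lambda(D)$ is not finitely generated.
\item[(3)]
If $C$ is contractible, then $\lambda(D)$ has no birational Zariski decomposition.
\end{enumerate}
\end{thm}

\begin{proof}
We take $c_0$ as required before Lemma \ref{lem:V}, and write $\epsilon=\epsilon(D)$.
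Part (1) follows from Lemma \ref{lem:big} and Lemma \ref{lem:V} (1).

We next prove (3).
Suppose that $\lambda(D)$ has a birational Zariski decomposition.
By Lemma \ref{lem:PL}, there are real numbers $\alpha$, $\beta$ and $w_1<w_0$ such that
$$
\sigma_w(D)=\alpha-\beta(w_0-w) \qquad (w_1<w<w_0).
$$
Letting $w$ tend to $w_0$ in Corollary \ref{cor:lower} and Lemma \ref{lem:upper},
we get $\alpha=\epsilon$.
Then Corollary \ref{cor:lower} gives $\beta \leq \eta$ for every $\eta>0$.
Hence $\sigma_w(D) \geq \epsilon$ for $w_1<w<w_0$.
This contradicts Proposition \ref{prop:upper}.

If $C$ is contractible, then (2) follows from (3).
So we assume that $C$ is not contractible. We claim that
\begin{equation}\label{eq:strict}
v_{w_0}(f)>k\epsilon \qquad \text{for all $k>0$ and $0 \ne f \in H^0(U(c),k\lambda(D))$}.
\end{equation}
For all irrational $w<w_0$ close to $w_0$, $f$ has one and the same leading exponent $(a,b)$,
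and $v_{w_0}(f)=a+w_0b$.
By Proposition \ref{prop:lower} (1), \eqref{eq:strict} can fail only if
$b=0$ and $a=k\epsilon$.

In this case, $f_{|S}$ vanishes to order exactly $k\epsilon$ along $W$.
We restrict a power of $f$ to a general $S_F$.
By Lemma \ref{lem:normal} (2) and \eqref{eq:ZD},
we get a section of a multiple of $P$ which is not identically zero on $C$.
Since $(P,C)=0$, it has no zeros on $C$.
As $P$ is the sum of an ample divisor and a multiple of $C$,
its stable base locus is contained in $C$.
Thus $P$ is semi-ample, and it contracts exactly $C$.
This is contrary to our assumption, so \eqref{eq:strict} holds.

If the section ring were generated by finitely many homogeneous elements,
then \eqref{eq:strict} would imply $\sigma_{w_0}(D)>\epsilon$.
This contradicts Lemma \ref{lem:upper}.
\end{proof}

\begin{cor}\label{cor:main}
Under the assumptions of Theorem \ref{thm:main}, $M(c)$ is not a Mori dream space.
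If $C$ is contractible and $D \in \cD$, then no normal projective variety birational to $M(c)$
carries a nef $\RR$-Cartier divisor with the same sections as $\lambda(D)$.
In particular, no variety obtained from $M(c)$ by Bridgeland wall crossing
is a minimal model of $\lambda(D)$.
\end{cor}

\begin{proof}
All section rings on a Mori dream space are finitely generated.
For the second claim, we pull the nef divisor back to a resolution
and apply Theorem \ref{thm:main} (3).
\end{proof}

\begin{rem}
The proof describes the obstruction precisely.
For $w<w_0$, the function $\sigma_w(D)$ lies strictly below the constant $\epsilon(D)$,
and it is tangent to this constant at $w_0$.
The assumption $r \geq 2$ is essential.
For $r=1$, $\lambda(D)$ is pulled back from the symmetric product of $X$,
and \eqref{eq:ZD} induces its Zariski decomposition.
\end{rem}

\subsection{Examples}\label{subsect:examples}

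\begin{prop}\label{prop:blowup}
Every smooth projective surface $X_0$ has a blow-up $X$ at finitely many distinct points
which contains a contractible smooth curve of genus at least $2$.
\end{prop}

\begin{proof}
Let $C_0$ be a smooth very ample curve of genus at least $2$ on $X_0$,
and let $Z$ be its intersection with a general member of $|2C_0|$.
Let $X$ be the blow-up of $Z$, $L$ the pull-back of $C_0$,
and $C$ the strict transform of $C_0$.
Then $(C^2)=-(L^2)$.
Since $I_Z(2C_0)$ is globally generated, $|L+C|$ is base point free.
We have $(L+C,C)=0$, and $L+C$ is positive on every other curve.
Hence it contracts exactly $C$.
\end{proof}

Thus all the conclusions of Theorem \ref{thm:main} occur in every birational class of surfaces.
If $X_0=\PP^2$, then we can choose $H$ and $\Lambda$ with $(K_X,H)<0$ and
$\gcd(r,(\Lambda,H))=1$.
In this case $M(c)=U(c)$ is a smooth projective variety.

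The obstruction is not inherited from the divisors on $X$.
Let $X$ be a double cover of the blow-up of $\PP^2$ at a point,
branched along a very general curve in a sufficiently ample even class.
Then $H^1(\cO_X)=0$, and $X$ has Picard number $2$ by \cite{Bu}.
The pull-backs of a line and of a fiber of the ruling are semi-ample and span the nef cone.
So $X$ is a Mori dream surface.
The inverse image of the $(-1)$-curve is a contractible smooth curve of genus at least $2$,
and Theorem \ref{thm:main} applies to it.

\section{Appendix}\label{sect:appendix}

\subsection{Projectively flat bundles on a curve}\label{subsect:flat}

For a vector bundle $F$ of rank $r$, let $\mathbb{F}=\mathbb{F}(F)$ be the bundle of flags
$\ell \subset K \subset F$ with $\dim \ell=1$ and $\dim K=r-1$.
We set $\cO_{\mathbb{F}}(1):=\Hom(\ell,F/K)$.
It is relatively ample, and the direct image of $\cO_{\mathbb{F}}(b)$ is $V_b(F)$.

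A Hermitian metric on $F$ induces a metric on $\cO_{\mathbb{F}}(1)$.
Let $\omega$ be its Chern form, and let $\Theta$ be the curvature of $F$.
The Chern connection splits the tangent bundle of $\mathbb{F}$
into a vertical and a horizontal part, and these are orthogonal for $\omega$.
On the vertical part, $\omega$ is positive.
On the horizontal part, it is equal to
\begin{equation}\label{eq:curvature}
\frac{\sqrt{-1}}{2\pi}\bigl(\langle \Theta e',e' \rangle-\langle \Theta e,e \rangle\bigr),
\end{equation}
where $e \in \ell$ and $e' \in K^{\perp}$ are unit vectors.

Assume that $F$ is a stable bundle on $C$.
By the theorem of Narasimhan and Seshadri \cite{NS},
$F$ has a projectively flat metric, with monodromy $\pi_1(C) \to \mathrm{PU}(r)$.
For this metric, \eqref{eq:curvature} vanishes. Hence $\cO_{\mathbb{F}}(1)$ is nef.
Moreover $V_b(F)$ is unitary flat,
and it is stable if and only if its monodromy representation is irreducible.

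\begin{lem}\label{lem:generic}
A stable bundle $F$ on $C$ is generic if and only if its monodromy group is dense in $\mathrm{PU}(r)$.
The generic bundles form a non-empty countable intersection of Zariski open subsets of $N_C$.
\end{lem}

\begin{proof}
If the monodromy group is dense, then all $V_b(F)$ have irreducible monodromy.
Conversely, assume that $F$ is generic, and consider the closure of its monodromy group.
Since $\ad F$ has irreducible monodromy, the Lie algebra of the closure is
$0$ or $\mathfrak{su}(r)$.
The closure is not finite, because the ranks of the bundles $V_b(F)$ are unbounded.
So it is $\mathrm{PU}(r)$.

For each $b$, the stability of $V_b(F)$ is an open condition.
It remains to find one generic bundle.
We take $a_1,b_1 \in \mathrm{SU}(r)$ which generate a dense subgroup.
Every element of $\mathrm{SU}(r)$ is a commutator.
So for any central element $z$, there are $a_2,b_2$ with $[a_1,b_1][a_2,b_2]=z$.
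Since $g \geq 2$, we get a generic bundle of any given degree.
After tensoring by a line bundle, it has the given determinant.
\end{proof}

\subsection{A vanishing theorem for families}

\begin{lem}\label{lem:family}
Let $\Gamma$ be a smooth projective curve, and let $\cF$ be a vector bundle on $C \times \Gamma$
which defines a non-constant morphism $\Gamma \to N_C$.
Assume that some member $\cF_\gamma$ is generic.
Then for each $N \geq 0$, there is $\delta>0$ such that
$$
H^0(C \times \Gamma,\;V_b(\cF) \otimes (L_1 \boxtimes L_2))=0
$$
for all $b \geq 1$ and all line bundles $L_1$ on $C$ and $L_2$ on $\Gamma$
with $\deg L_1 \leq \delta b$ and $\deg L_2 \leq Nb$.
\end{lem}

\begin{proof}
We set $\mathbb{F}:=\mathbb{F}(\cF)$.
Let $f_1$ and $f_2$ be the classes of the fibers of $\mathbb{F} \to C$ and $\mathbb{F} \to \Gamma$.
Suppose that there is no such $\delta$.
Then $c_1(\cO_{\mathbb{F}}(1))+\delta f_1+Nf_2$ is pseudo-effective for all $\delta>0$.
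Hence $c_1(\cO_{\mathbb{F}}(1))+Nf_2$ is pseudo-effective.

We take a small coordinate disc $\Gamma^0 \subset \Gamma$ over which all $\cF_\gamma$ are stable.
The projectively flat metrics of a family of stable bundles can be chosen to vary smoothly.
So there is a Hermitian metric on $\cF$ which is projectively flat on $C \times \{\gamma\}$
for all $\gamma \in \Gamma^0$.
Let $\omega$ and $\Theta$ be as in subsection \ref{subsect:flat},
and let $\omega_\Gamma$ be the pull-back of an area form on $\Gamma$ of total area $1$.
By pseudo-effectivity, there is a quasi-plurisubharmonic function $\phi \not\equiv -\infty$
on $\mathbb{F}$ such that
$$
\Xi:=\omega+N\omega_\Gamma+dd^c\phi
$$
is a positive current.

By Lemma \ref{lem:generic}, $\cF_\gamma$ is generic for all but countably many $\gamma \in \Gamma^0$.
We claim that for such $\gamma$, $\phi$ is constant (possibly $-\infty$)
on the fiber $\mathbb{F}_\gamma$.
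The flat connection foliates $\mathbb{F}_\gamma$ by holomorphic curves,
and $\omega+N\omega_\Gamma$ vanishes on each leaf.
So on each leaf, $\phi$ is subharmonic or identically $-\infty$.
Being upper semi-continuous, $\phi$ attains its maximum over $\mathbb{F}_\gamma$ at some point.
By the maximum principle, it is constant on the leaf through this point.
Since the monodromy group is dense, this leaf is dense in $\mathbb{F}_\gamma$.
Upper semi-continuity now proves the claim.

Consequently, over $\Gamma^0$ the current $dd^c\phi$ is a multiple of $d\gamma \wedge d\bar{\gamma}$.
Let $z$ be a local coordinate on $C$, and let $u$ and $u'$ be
the horizontal lifts of $\partial/\partial z$ and $\partial/\partial \gamma$.
Then
$$
\Xi(u,\bar{u})=\omega(u,\bar{u})=0,\qquad
\Xi(u',\bar{u})=\omega(u',\bar{u}).
$$
Since $\Xi$ is positive, the first equality forces $\Xi(u',\bar{u})=0$.
Thus \eqref{eq:curvature} vanishes on $(\partial/\partial\gamma,\partial/\partial\bar{z})$
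for every orthonormal pair $e,e'$.
This means that the trace free part of
$\Theta(\partial/\partial\gamma,\partial/\partial\bar{z})\,d\bar{z}$ is zero.
But this form represents the Kodaira--Spencer class in $H^1(C,\ad \cF_\gamma)$.
Hence $\Gamma \to N_C$ is constant on $\Gamma^0$, which is a contradiction.
\end{proof}

\end{document}
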